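\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}

\title[Non-dense orbits of partially hyperbolic systems]
{A short proof of Wu's theorems on non-dense forward orbits of
partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-dense orbits; Partial hyperbolicity; Modified Schmidt games;
Hausdorff dimension}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic diffeomorphism of a compact manifold $M$, and
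let $E(f,Y)$ consist of the points whose forward orbit closure misses a given
countable set $Y$. For $f$ of class $C^{1+\theta}$, W.~Wu proved that $E(f,Y)$
is winning for modified Schmidt games on each unstable manifold, and that it has
dimension $\dim M$ in each nonempty open set. We give short proofs of both
theorems. The winning strategy comes from a lemma about arbitrary continuous
maps. The dimension is computed on parallel coordinate slices instead of
unstable manifolds, so that neither absolute continuity nor a measurable family
of measures is needed. The proofs only require $f$ to be $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-dense orbits and Schmidt games}
If a map preserves an ergodic measure of full support, almost every forward
orbit is dense. In the presence of expansion, the remaining points nevertheless
tend to have full Hausdorff dimension. Urba\'nski \cite{U} established this for
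$C^2$ expanding maps and transitive $C^2$ Anosov diffeomorphisms by means of
Markov partitions.

A second approach goes through the games of Schmidt \cite{S}, whose winning sets
are large and behave well under countable intersections. Non-dense orbits were
shown to be winning for toral endomorphisms in \cite{D,BFK}, for expanding
circle maps in \cite{T}, and on conformally expanded unstable manifolds in
\cite{Wu1}. Adapting the modified games of Kleinbock and Weiss \cite{KW}, Wu
\cite{Wu2} then treated all $C^{1+\theta}$ partially hyperbolic diffeomorphisms.
For subsequent developments see \cite{Wu3,Wu4}. The proof in \cite{Wu2} is the
only one we know in that generality, and our purpose is to simplify it.

\subsection{Statement of results}
Throughout, $M$ is a smooth compact Riemannian manifold without boundary, of
dimension $n$ and with distance $d$, and $f:M\to M$ is a $C^1$ diffeomorphism
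that is \emph{partially hyperbolic}. This means that there is a continuous
invariant splitting $TM=E^s\oplus E^c\oplus E^u$, with $u:=\dim E^u\ge1$, such
that
\begin{equation}\label{e:ph}
\|Tfv^s\|<\|Tfv^c\|<\|Tfv^u\|,\qquad
\|Tfv^s\|<1<\sigma_1\le\|Tfv^u\|
\end{equation}
for a constant $\sigma_1$ and all unit vectors $v^s,v^c,v^u$ of the three
bundles over a common point. The unstable manifolds $W^u(x)$ are complete,
injectively immersed $C^1$ submanifolds tangent to $E^u$, and $f$ permutes them
\cite{HPS}. For $Y\subset M$ put
\[
E(f,Y):=\bigl\{z: Y\cap\overline{\{f^kz:k\ge0\}}=\emptyset\bigr\},\qquad
E_x(f,Y):=E(f,Y)\cap W^u(x).
\]
From now on $Y$ is a nonempty, finite or countable set.

\begin{main}\label{main1}
For every $x\in M$, the set $E_x(f,Y)$ is winning for the modified Schmidt games
on $W^u(x)$.
\end{main}

\begin{main}\label{main2}
Every nonempty open set $V\subset M$ satisfies $\dim_H(E(f,Y)\cap V)=n$.
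\end{main}

Along the way we obtain the dimension inside the leaves.

\begin{corollary}\label{cor}
Every nonempty open set $U\subset W^u(x)$ satisfies $\dim_H(E_x(f,Y)\cap U)=u$.
In particular $E_x(f,Y)$ is dense in $W^u(x)$.
\end{corollary}

For $C^{1+\theta}$ maps these are the two Main Theorems of \cite{Wu2} and their
three corollaries. Our proof differs from Wu's in three ways.

\begin{enumerate}
\item Wu's strategy dodges the preimages of a rectangle around $y\in Y$, so their
components must be counted and their diameters estimated. We dodge the
\emph{forward orbit} of $y$, which consists of points. Continuity of $f$ is then
all that is needed (Lemma~\ref{avoid}).

\item The unstable foliation is not Lipschitz, so the slicing theorem does not
apply to it. Wu therefore builds tilings, strategies and measures that depend
measurably on the leaf, and integrates them using absolute continuity. But the
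construction on a single leaf never needs the leaf to be exactly tangent to
$E^u$. We run it on parallel coordinate slices that are \emph{nearly} tangent to
$E^u$, and ordinary slicing finishes the proof.

\item We replace the logarithm of the unstable Jacobian by a nearby Lipschitz
function. This removes the need for H\"older continuity of $E^u$ and of $Tf$.
\end{enumerate}

Several ingredients are borrowed. Disposing of a fixed proportion of the
obstacles at each move is the method of \cite{BFK}, and the choice between two
distant atoms is from \cite[Lemma 3.1]{Wu2}. Our use of the orbit of $y$ is a
metric analogue of forbidding a word in a Markov coding \cite{U,T}. The
interleaving of countably many strategies is due to Schmidt \cite{S}, and the
measure on a tree of sets to McMullen \cite{Mc} and Urba\'nski \cite{U}.
Marstrand's slicing theorem \cite{Mar} was applied to exceptional orbits in
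\cite{KM}. Discs tangent to a cone field (see e.g.\ \cite{ABV}) and Lipschitz
approximation of a continuous potential are standard tools. Everything we need
from these works is proved below.

Section~2 recalls the games and proves one geometric lemma. Main
Theorem~\ref{main1} is proved in Section~3. Corollary~\ref{cor} and Main
Theorem~\ref{main2} are proved in Section~4.

\section{Modified Schmidt games}

\subsection{Tilings and games}
Fix $x\in M$, a set $D_0\subset W^u(x)$, and small numbers $\delta,\tau>0$. Here
diameters and closures are taken within the leaves.

\begin{definition}[cf.\ \cite{Wu2}]
A \emph{family of tilings} of $D_0$ specifies, for each $k$, a collection of
subsets of $W^u(x)$, called \emph{$k$-atoms}, with two properties.
\begin{enumerate}
\item For each $k$-atom $D$, the set $f^k(D)$ contains an open leaf ball of
radius $\rho:=(1-\tau)\delta/2$ and has diameter at most $2(1+\tau)\delta$.
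\item The closures of the $k$-atoms cover $D_0$.
\end{enumerate}
\end{definition}

The tilings of \cite{Wu2} have further properties, such as disjointness of the
$k$-atoms, which we shall not use.

Fix an integer $a_*$ with $\sigma_1^{a_*}>4(1+\tau)/(1-\tau)$; this ensures that
the moves below are always available. Let $a,b>a_*$ be integers. Bob opens the
\emph{$(a,b)$-game} with a $t_0$-atom contained in $D_0$, for any $t_0$ he
likes. Alice answers each $t$-atom of Bob with a $(t+a)$-atom inside it, and Bob
answers each $t$-atom of Alice with a $(t+b)$-atom inside it. The closures of
these atoms shrink to one point, the \emph{outcome}. A set is
\emph{$a$-winning} if, for every $b>a_*$, Alice can force the outcome to lie in
it. It is \emph{winning} if it is $a$-winning for some $a>a_*$.

The convention that play takes place in the tiled region is tacit in \cite{Wu2},
where it is needed for legal moves to exist. We use it only to know that the
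opening atom is covered by the closed atoms of each later generation.

\subsection{Manifolds tangent to the unstable cone}
For $\kappa>0$ let
\[
\mathcal C_\kappa:=\{v^s+v^c+v^u\in TM:\ \|v^s\|+\|v^c\|\le\kappa\|v^u\|\}.
\]
A \emph{$\kappa$-manifold} is a connected, injectively immersed,
$u$-dimensional $C^1$ submanifold $L$ without boundary such that
$TL\subset\mathcal C_\kappa$. By \eqref{e:ph} we have
$Tf(\mathcal C_\kappa)\subset\mathcal C_\kappa$, so $f(L)$ is again a
$\kappa$-manifold. Unstable manifolds are $\kappa$-manifolds for every $\kappa$.
Write $B_L(p,r)$ for the closed ball in the intrinsic metric of $L$, and
$\vol_L$ for the intrinsic volume.

The next lemma is the familiar fact that small pieces of $L$ are almost flat
graphs.

\begin{lemma}\label{flat}
There are $\kappa_0,r_0,C_0>0$ with the following property. If $L$ is a
$\kappa_0$-manifold, $p\in L$, $0<r\le r_0$, and $B_L(p,2r)$ is compact, then
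\begin{enumerate}
\item $C_0^{-1}r^u\le\vol_L B_L(p,r)\le C_0r^u$;
\item there are $q^+,q^-\in B_L(p,r)$ with $d(q^+,q^-)\ge 3r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=1.1$, and let $\pi$ be $\exp_p^{-1}$ followed by the orthogonal
projection onto $E^u_p$. By compactness of $M$ and continuity of the splitting,
we can choose $\kappa_0,r_0$ independently of $p$ so that, on the
$2r_0$-neighborhood of $p$ in $M$, the map $\pi$ is $K$-Lipschitz and
$\|T\pi\,v\|\ge\|v\|/K$ for $v\in\mathcal C_{\kappa_0}$. On $B_L(p,2r)$ it is
therefore a local diffeomorphism that changes lengths by a factor in $[1/K,K]$.

As this ball is compact, every radius of the disc
$\Delta=\{v\in E^u_p:\|v\|<2r/K\}$ lifts to a path in $L$ starting at $p$. The
lifts define a $C^1$ section $\psi:\Delta\to L$ of $\pi$, which also changes
lengths by a factor in $[1/K,K]$. A path in $L$ from $p$ of length less than
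$3r/2$ projects into $\Delta$, so it lies in $\psi(\Delta)$ by uniqueness of
lifts. Hence
\[
\psi\bigl(\{\|v\|\le r/K\}\bigr)\subset B_L(p,r)\subset
\psi\bigl(\{\|v\|\le Kr\}\bigr),
\]
which gives (1). For (2) take $q^\pm=\psi(\pm v)$ with $\|v\|=r/K$. Then
$d(q^+,q^-)\ge2r/K^2>3r/2$.
\end{proof}

Fix $\lambda\in(1,\sigma_1)$. After decreasing $\kappa_0$ we may assume that
$\|Tfv\|\ge\lambda\|v\|$ for all $v\in\mathcal C_{\kappa_0}$.

\section{\texorpdfstring{$E_x(f,Y)$}{Ex(f,Y)} is winning}

Both Main Theorems rest on the following lemma. It uses no hyperbolicity, and
holds for any continuous self-map of a metric space.

\begin{lemma}\label{avoid}
Let $\eta>0$ and $t_j=t_0+jN$, where $t_0\ge0$ and $N\ge1$ are integers. In each
round $j=0,1,\dots$, Alice is offered two nonempty subsets of $M$ at distance at
least $2\eta$ from each other, and she selects one of them, $P_j$. The offer may
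depend on her earlier selections. Then she has a strategy which guarantees that
\[
\{z: f^{t_j}z\in P_j\text{ for all }j\}\subset E(f,Y).
\]
\end{lemma}

\begin{proof}
First let $Y=\{y\}$. Choose an integer $l$ such that $R:=lN$ satisfies
$t_0<R<2^l$. Group the rounds into blocks $il\le j<(i+1)l$, $i\ge0$. Assign to
block $i$ the integers $k\ge0$ with $t_{il}-R<k\le t_{il}$. Every $k\ge0$ is
assigned to a block, and $0\le t_j-k<2R$ for all rounds $j$ of that block. Say
that such a round \emph{clears} $k$ if
\[
d(f^{t_j-k}y,\,P_j)\ge\eta .
\]
No point is at distance less than $\eta$ from both sets on offer. So in each
round Alice can clear at least half of the integers of the current block that
are not yet cleared. Since $R<2^l$, all of them are cleared when the block ends.

By continuity there is $c>0$ such that $d(w,y)<c$ implies $d(f^mw,f^my)<\eta$
for $0\le m<2R$. Suppose that $f^{t_j}z\in P_j$ for all $j$. If round $j$ clears
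$k$, then $d(f^{t_j-k}(f^kz),f^{t_j-k}y)\ge\eta$, and so $d(f^kz,y)\ge c$. This
holds for every $k\ge0$, so $z\in E(f,\{y\})$.

For $Y=\{y_1,y_2,\dots\}$, reserve for $y_i$ the rounds with
$j+1\equiv2^{i-1}\pmod{2^i}$. These sets of rounds are disjoint, and the times
$t_j$ in each of them form an arithmetic progression. So the first case applies
to each $y_i$ separately.
\end{proof}

Here is the precise form of Main Theorem~\ref{main1}. The range of $a$ contains
the range $\sigma_1^a>(13+11\tau)/(1-\tau)$ of \cite[Theorem 3.4]{Wu2}.

\begin{theorem}\label{winning}
Let $\delta\le r_0$, $a>a_*$ and $\sigma_1^a\ge12(1+\tau)/(1-\tau)$. Then
$E_x(f,Y)$ is $a$-winning for every family of tilings.
\end{theorem}

\begin{proof}
In round $j$, Bob plays a $t$-atom $D$ with $t=t_j=t_0+j(a+b)$. The set $f^t(D)$
contains an open leaf ball of radius $\rho$, centered at some $p$.
Lemma~\ref{flat} gives points $q^\pm$ within leaf distance $\rho/2$ of $p$ with
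$d(q^+,q^-)\ge3\rho/4$. Choose $(t+a)$-atoms $A^\pm$ whose closures contain
$f^{-t}q^\pm$. The sets $P^\pm=f^t(\overline{A^\pm})$ have leaf diameter at most
$2(1+\tau)\delta\sigma_1^{-a}\le\rho/3$. Hence they lie in $f^t(D)$, so both
$A^\pm$ are legal moves, and
\[
d(P^+,P^-)\ge 3\rho/4-2\rho/3=\rho/12 .
\]
Alice decides between them by Lemma~\ref{avoid}, with $\eta=\rho/24$. The
outcome $z$ satisfies $f^{t_j}z\in P_j$ for all $j$, so it lies in $E_x(f,Y)$.
\end{proof}

\section{Full Hausdorff dimension on the manifold}

\subsection{Dimension on a \texorpdfstring{$\kappa$}{kappa}-manifold}
This section uses Lemmas~\ref{flat} and~\ref{avoid}, but not the tilings.

\begin{proposition}\label{slice}
For every $\epsilon>0$ there is $\kappa>0$ such that every $\kappa$-manifold $L$
satisfies
\[
\dim_H(E(f,Y)\cap L)\ge h:=u-3\epsilon/\log\lambda .
\]
\end{proposition}

\begin{proof}
We may assume $h>0$. Choose a Lipschitz function $\varphi$ on $M$ with
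$|\varphi-\log\Jac(Tf|E^u)|<\epsilon$. By compactness there is
$\kappa\le\kappa_0$ such that
\begin{equation}\label{e:phi}
|\varphi(p)-\log\Jac(T_pf|F)|\le\epsilon
\end{equation}
for every $p\in M$ and every $u$-plane $F\subset T_pM$ contained in
$\mathcal C_\kappa$. Let $L$ be a $\kappa$-manifold.

\smallskip
\emph{Step 1: metrics and measures on $L$.}
Let $d_k$ and $m_k$ be the pullbacks under $f^k$ of the intrinsic distance and
volume of $f^k(L)$, and let $B_k(z,r)\subset L$ be the closed $d_k$-ball. Then
$d_{k+1}\ge\lambda d_k$ and $d(f^kz,f^kw)\le d_k(z,w)$. Fix $z_0\in L$ and
$0<\delta\le r_0/3$ with $B_0(z_0,7\delta)$ compact. All balls below are
centered in $B_0(z_0,\delta)$ and have radius at most $3\delta$. Since
$d_k\ge d_0$, their doubles are compact, so Lemma~\ref{flat} applies to their
images in $f^k(L)$.

Put $S_k\varphi=\sum_{i<k}\varphi\circ f^i$ and $\nu_k=e^{-S_k\varphi}m_k$. Then
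$\nu_0=m_0$, and \eqref{e:phi} gives
\begin{equation}\label{e:slow}
e^{-\epsilon}\nu_k\le\nu_{k+1}\le e^{\epsilon}\nu_k .
\end{equation}
For $w\in B_k(z,2\delta)$ and $i<k$ we have
$d(f^iw,f^iz)\le2\delta\lambda^{i-k}$, and therefore
$|S_k\varphi(w)-S_k\varphi(z)|\le2\delta\Lip(\varphi)/(\lambda-1)$. Together
with Lemma~\ref{flat}(1), this yields a constant $C$, independent of $k$ and
$z$, such that
\begin{equation}\label{e:doubling}
\nu_k(B_k(z,2\delta))\le C\,\nu_k(B_k(z,\delta/8)).
\end{equation}
Fix an integer $N$ with $\lambda^N\ge8$ and $e^{\epsilon N}\ge C^2$.

\smallskip
\emph{Step 2: a Cantor set in $E(f,Y)$.}
We construct finite families $\mathcal A_j$ of disjoint balls
$B_{jN}(z,\delta)$, starting from $\mathcal A_0=\{B_0(z_0,\delta)\}$. Let
$A=B_k(z,\delta)\in\mathcal A_j$, where $k=jN$. By Lemma~\ref{flat}(2) there are
$q^\pm\in B_k(z,\delta/2)$ with $d(f^kq^+,f^kq^-)\ge3\delta/4$. The two sets
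$f^k(B_k(q^\pm,\delta/4))$ are thus at least $\delta/4$ apart. Offer them to
Alice as round $j$ of Lemma~\ref{avoid}, with $t_j=jN$ and $\eta=\delta/8$; the
earlier rounds are those played at the ancestors of $A$. Let
$q\in\{q^+,q^-\}$ correspond to her selection.

As \emph{children} of $A$ take a maximal disjoint family of balls
$B_{k+N}(w,\delta)$ with $w\in B_k(q,\delta/8)$. Since $\lambda^N\ge8$, they lie
in $B_k(q,\delta/4)\subset A$. By Lemma~\ref{flat}(1) there are finitely many.
Let $\mathcal A_{j+1}$ consist of the children of all members of $\mathcal A_j$.
A point of the compact set
\[
\Lambda=\bigcap_{j\ge0}\ \bigcup_{A\in\mathcal A_j}A
\]
lies in one nested chain of balls, and its image under $f^{jN}$ lies in the
$j$th selection along that chain. Hence $\Lambda\subset E(f,Y)$.

By maximality, the doubles of the children $A'$ of $A$ cover $B_k(q,\delta/8)$.
Also $A\subset B_k(q,2\delta)$. Using \eqref{e:doubling}, \eqref{e:slow} and
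\eqref{e:doubling} again, we get
\begin{equation}\label{e:children}
\begin{aligned}
\sum_{A'}\nu_{k+N}(A')
&\ge C^{-1}\nu_{k+N}(B_k(q,\delta/8))
\ge C^{-1}e^{-\epsilon N}\nu_k(B_k(q,\delta/8))\\
&\ge C^{-2}e^{-\epsilon N}\nu_k(A)\ge e^{-2\epsilon N}\nu_k(A).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: its dimension.}
Give the first ball the mass $m_0(B_0(z_0,\delta))$, and divide the mass of each
$A\in\mathcal A_j$ among its children $A'$ in proportion to $\nu_{(j+1)N}(A')$.
This defines a nonzero measure $\mu$ on $\Lambda$. By \eqref{e:children} and
induction, followed by \eqref{e:slow},
\[
\mu(A)\le e^{2\epsilon k}\nu_k(A)\le e^{3\epsilon k}m_0(A)
\qquad(A\in\mathcal A_j,\ k=jN).
\]
Let $z\in\Lambda$ and $r=\delta\lambda^{-k}$. The members of $\mathcal A_j$ are
disjoint and have $d_0$-diameter at most $2r$, so those that meet $B_0(z,r)$ lie
in $B_0(z,3r)$. Therefore
\[
\mu(B_0(z,r))\le e^{3\epsilon k}m_0(B_0(z,3r))
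\le(\delta/r)^{3\epsilon/\log\lambda}\,C_0(3r)^u=\mathrm{const}\cdot r^h .
\]
These radii form a geometric progression, so the bound holds for all
$r\le\delta$ with a larger constant. The mass distribution principle
\cite[Chapter 4]{F} now gives $\dim_H\Lambda\ge h$. Since $d_0$ and $d$ are
bi-Lipschitz equivalent locally on $L$, they give the same dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A component of $U$ is a $\kappa$-manifold for every $\kappa$. Apply
Proposition~\ref{slice} and let $\epsilon\to0$.
\end{proof}

\subsection{Slicing}
We need only the following elementary form of Marstrand's theorem \cite{Mar}.

\begin{lemma}\label{marstrand}
Let $I\subset\mathbb R^m$ be an open cube, $G\subset\mathbb R^u\times I$, and
$h>0$. If $G_\xi=\{v:(v,\xi)\in G\}$ has dimension at least $h$ for every
$\xi\in I$, then $\dim_HG\ge h+m$.
\end{lemma}

\begin{proof}
Otherwise $\dim_HG<\gamma+m$ for some $\gamma\in(0,h)$. Then there are cubes
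$Q_i\times Q_i'\subset\mathbb R^u\times\mathbb R^m$ of side $\ell_i$ that cover
each point of $G$ infinitely often and satisfy $\sum_i\ell_i^{\gamma+m}<\infty$.
Since
\[
\int_I\ \sum_{i:\,\xi\in Q_i'}\ell_i^{\gamma}\,d\xi\le\sum_i\ell_i^{\gamma+m},
\]
the series under the integral converges for some $\xi\in I$. The cubes $Q_i$ in
any tail of that series cover $G_\xi$. So $\dim_HG_\xi\le\gamma<h$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Take a small $\epsilon>0$, and let $\kappa$ and $h>0$ be as in
Proposition~\ref{slice}. Choose a smooth chart
$\Phi:(-\beta,\beta)^u\times(-\beta,\beta)^{n-u}\to V$ whose derivative at the
origin maps $\mathbb R^u\times\{0\}$ onto $E^u_{\Phi(0)}$. After decreasing
$\beta$, the map $\Phi$ is bi-Lipschitz and, by continuity of the splitting,
every slice $\Phi((-\beta,\beta)^u\times\{\xi\})$ is a $\kappa$-manifold. By
Proposition~\ref{slice}, each slice meets $E(f,Y)$ in dimension at least $h$.
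Lemma~\ref{marstrand} gives
\[
\dim_H(E(f,Y)\cap V)\ge h+n-u=n-3\epsilon/\log\lambda .
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{remark}
The Cantor sets on different slices are built independently of one another. This
is harmless because Lemma~\ref{marstrand} makes no measurability assumption on
$G$.
\end{remark}

\end{document}
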